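\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\title{Exact $q$-breathers of long FPU chains at fixed energy density\\ and their critical wave number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct exact $q$-breathers of the Fermi-Pasta-Ulam chain with fixed ends, with estimates that are uniform in the number $N$ of particles. At every small energy density $\E$ and for every large $N$, all normal modes except a small fraction seed a periodic orbit whose mode energies decay exponentially. Up to logarithms, this fraction is at most $(\alpha^2\E)^{1/4}+(|\beta|\E)^{1/2}+N^{-1/7}$. No energy is excluded, and no condition is put on the ratio of the coefficients or on the arithmetic of $N$. A converse theorem shows that the first two terms are optimal. The thresholds and decay rates previously derived from leading orders of the Poincar\'e-Lindstedt series thus hold, up to logarithms, for true orbits in the thermodynamic limit.
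\end{abstract}

\noindent{\bf A $q$-breather is a periodic motion of an anharmonic chain in which one normal mode, the seed, carries almost all the energy. In a long chain the overtones of its frequency come very close to the frequencies of other modes. These tail resonances make the energy range covered by the usual existence proof shrink as the chain grows. We show that most $q$-breathers nevertheless exist at any given small energy density, however long the chain. The number of seeds that may fail is comparable, up to logarithms, to the number of long waves that are bound to delocalize.}

\medskip\hrule

\section{Introduction}

\subsection{Historical background}

In the experiment of Fermi, Pasta and Ulam (FPU) \cite{FPU}, energy placed in the lowest mode of a chain stayed within a few modes. Flach, Ivanchenko and Kanakov \cite{FIK} related this to nearby periodic orbits, which they named $q$-breathers. For fixed $N$ these exist at small energy by Lyapunov's theorem. An orbit of one chain can also be replicated in chains whose length is a multiple of the original one \cite{KFIM}. Perturbative calculations predict strong localization above a critical wave number of order $(\alpha^2\E)^{1/4}$ or $(\beta\E)^{1/2}$ \cite{KFIM,FP}. The first of these is also the width of the natural packets of \cite{BGG}.

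Our starting point is the work of Penati and Flach \cite{PF}. For a seed $q$, they bound the leading Poincar\'e-Lindstedt term of every mode, and find exponential decay below a threshold set by the smallest divisor. With $\kappa=q/(N+1)$, they estimate this threshold near the band edges as $\kappa^4/\alpha^2$ and $(1-\kappa)^4/\alpha^2$ in the $\alpha$ model, and as $\kappa^2/\beta$ and $(1-\kappa)^2/\beta$ in the $\beta$ model.

Two questions remain. First, leading terms do not control the orbit. Second, the threshold proved in \cite{PF} depends on the denominator of $\kappa$. If $q$ is coprime to $2N+2$, one of the divisors of the $\alpha$ model is $\omega_2^2$, so that the threshold is $O(\alpha^{-2}N^{-4})$. Resonances do affect the orbits: numerically they produce bifurcations, which become more frequent as $N$ grows \cite{KRC}.

Other rigorous results concern different regimes; see the survey \cite{BCM}. The KAM theorem of \cite{Rink} is for fixed $N$. The localization theorems of \cite{BP,HL,BP26} are for energy densities that vanish as $N\to\infty$. The closest construction is that of Kriecherbauer \cite{Kri}, who obtains time-periodic multi-phase waves of the infinite chain. He assumes Diophantine and nondegeneracy conditions, and the amplitudes range over a set of large measure. We know of no published result that gives most $q$-breathers of an arbitrarily long finite chain at a prescribed energy density.

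\subsection{The chain and its modes}

The Hamiltonian is
\[
H=\frac12\sum_{j=1}^N y_j^2+\sum_{j=0}^N V(r_j),\qquad V(r)=\frac{r^2}2+\frac{\alpha r^3}3+\frac{\beta r^4}4,
\]
where $r_j=x_{j+1}-x_j$, $x_0=x_{N+1}=0$, and $\alpha,\beta$ are any real numbers. We write $E=(N+1)\E$ for the value of $H$. Put $k_p=\pi p/(N+1)$ and $\omega_p=2\sin(k_p/2)$, and expand
\[
r_j=\sum_{p=1}^N U_p\cos k_p(j+\tfrac12),\quad y_j=\sum_{p=1}^N Y_p\sin k_pj,\quad \alpha r_j^2+\beta r_j^3=\sum_{p=0}^N W_p\cos k_p(j+\tfrac12).
\]
The equations of motion and the harmonic energies are
\begin{equation}\label{modes}
\dot U_p=\omega_pY_p,\qquad \dot Y_p=-\omega_p(U_p+W_p),\qquad E_p=\tfrac{N+1}4(U_p^2+Y_p^2).
\end{equation}

\subsection{Localized orbits}

A seed $q$ excites in turn the modes $\overline q_n=\dist(nq,(2N+2)\Z)$ \cite{PF}. Let $n(p)$ be the least $n\ge1$ with $\overline q_n=p$, and $n(p)=\infty$ if there is none. For $0<\gamma<1$, we call a solution {\em $\gamma$-localized at $q$} if, at all times,
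\begin{equation}\label{loc}
\tfrac12E\le E_q(t)\le 2E,\qquad \sum_{p\ne q}\gamma^{1-n(p)}\sqrt{E_p(t)}\le\sqrt E .
\end{equation}
In particular $E_p(t)\le\gamma^{2(n(p)-1)}E$ for $p\neq q$, and the modes with $n(p)=\infty$ are at rest. The relevant parameters are
\begin{equation}\label{kc}
k_c=\Big(\frac{|\alpha|\sqrt\E}{\gamma}+\frac{|\beta|\E}{\gamma^2}\Big)^{1/2},\qquad h=\max\{k_c,N^{-1/7}\}.
\end{equation}
Theorem \ref{main} states that, for small $h$, all but $Nh|\ln h|^{40}$ seeds have a $\gamma$-localized periodic orbit of energy exactly $E$. Theorem \ref{conv} states that, for small $\gamma$, no solution is $\gamma$-localized at a seed with $k_q\ll k_c$.

Section 2 studies the resonances of low order. Section 3 treats all higher orders and proves both theorems. The proofs of two lemmas are in the Appendix.

\section{Geometry of the tail resonances}

From here on $C$ denotes absolute constants. Except in Section \ref{secconv}, $h$ is smaller than a suitable absolute constant. We set
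\[
K=\lceil\ln^2h\rceil,\qquad R=K^{10}h,\qquad \rho_m=K^4h/m .
\]
Thus $K$ exceeds every constant that occurs, while every fixed power of $K$ that occurs is negligible against powers of $1/h$.

\subsection{$q$-breathers as standing waves}

Let the seed wave number $k\in(0,\pi)$ be a continuous parameter, and put $S=\sin(k/2)$. We look for solutions
\begin{equation}\label{ansatz}
r_j(t)=\frac{\sqrt\E}{\gamma}\,u\big((j+\tfrac12)k,\Omega t\big),\qquad u(\theta,\tau)=\sum_{n\in\Z,\ m\ge0}u_{n,m}e^{in\theta}\cos m\tau,
\end{equation}
with $\Omega^2=4S^2(1+w)$, $u$ even in $\theta$, and $u_{0,m}=0$. Define
\[
g(u)=\alpha'u^2+\beta'u^3,\qquad \alpha'=\alpha\sqrt\E/\gamma,\qquad\beta'=\beta\E/\gamma^2,
\]
so that $|\alpha'|+|\beta'|=k_c^2\le h^2$.

A pair $x=(n,m)$ is called a {\em site}. Its wave number is $\xi_x=\sigma+nk$. The Bloch shift $\sigma$ is zero in the nonlinear problem, but will vary in the linearized one. Put $\mu_x=\sin^2(\xi_x/2)$ if $m\ge1$, and $\mu_x=1$ if $m=0$. The equation $\ddot r_j=V'(r_{j+1})-2V'(r_j)+V'(r_{j-1})$ follows from
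\begin{equation}\label{eq}
\big(m^2S^2(1+w)-\mu_x\big)u_x-\mu_x\,g(u)_x=0\qquad(n\ne0).
\end{equation}
For real or complex $\sigma,k$, the normalized divisors are
\[
D_x=\frac{m^2S^2-\mu_x}{Z_x},\qquad Z_x=m^2|S|^2+|\mu_x| .
\]

The harmonic $m\ge1$ {\em propagates} if $mS<1$. Then $D_x$ vanishes for $\xi_x\in\pm\lambda_m+2\pi\Z$, where $\lambda_m=2\arcsin(mS)$. In particular $\lambda_1=k$. With $c_m=(1-m^2S^2)^{1/2}$, the derivatives in $k$ are
\begin{equation}\label{lam}
\lambda_m'=\frac{m\cos(k/2)}{c_m},\qquad \lambda_m''=\frac{m(m^2-1)S}{2c_m^3}.
\end{equation}
A perturbation of size $h^2$ moves the zero of $D_x$ by about
\[
t_m=h^2mS/c_m .
\]

\subsection{Resonances of low order}

Two small divisors can occur at distance $|n|$ only if a {\em resonance function}
\begin{equation}\label{phi}
\varphi=\lambda_m\pm\lambda_{m'}-nk-2\pi l,\qquad m\ge m'\ge1,\quad n,l\in\Z,
\end{equation}
is small. We call $\varphi$ {\em linear} if $m=1$, or if $m=m'$ and the sign is minus. Then $\varphi=n'k-2\pi l$ with $|n'|\le|n|+2$, and $\varphi$ is {\em trivial} if $n'=l=0$. The functions that are not linear are called {\em curved}.

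The identity $\sin^2a+\sin^2b-2\sin a\sin b\cos(a-b)=\sin^2(a-b)$ shows that each real or complex zero of $\varphi$ is a zero of one of
\[
\Theta^\pm_{m,m',n}(k)=S^2\big(m^2+m'^2\pm2mm'\cos(nk/2)\big)-\sin^2(nk/2).
\]
These are trigonometric polynomials in $k/2$ of degree at most $2|n|+2$. They are not identically zero if $m\ge2$ and $n\ne0$. For $|n|\ne2$ this is seen from the top degree, and for $|n|=2$ from the mean value $m^2+m'^2-2$ of $\Theta^\pm/S^2$.

Let $\G$ be the set of $k\in(0,\pi)$ such that
\begin{itemize}
\item[(G1)] $|k-2\pi l/n|\ge R$ for $1\le n\le2K^2$ and $l\in\Z$;
\item[(G2)] $|1-m^2S^2|\ge R$ for $m\ge2$;
\item[(G3)] $k$ is at distance at least $R/m$ from all complex zeros of $\Theta^\pm_{m,m',n}$, for $2\le m\le1/h$, $\max\{1,m-K^3\}\le m'\le m$ and $1\le n\le K^2$.
\end{itemize}
Condition (G1) removes $CK^4$ intervals of length $2R$ and gives $S,c_1\ge R/\pi$. After this, only $m\le1/h$ matter in (G2). For each such $m$, (G2) and (G3) remove at most $CK^7$ intervals of length $CR/m$. Hence
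\begin{equation}\label{meas}
|(0,\pi)\setminus\G|\le K^{18}h,\qquad \G\text{ has at most }K^8/h\text{ components}.
\end{equation}
On each component the set of propagating harmonics is constant. For these, $t_m$ increases with $m$ and $h^3\le t_m\le\pi K^{-10}h$. On the complex disc $|k-k_0|\le R/(Km)$ about $k_0\in\G$, the function $\lambda_m$ is holomorphic and varies by at most $C\sqrt R/K$, while $S$ and $c_m$ change by factors $1+O(1/K)$. For complex $k$, we evaluate $t_m$ at the nearby real point $k_0$.

\begin{lemma}\label{trans}
Let $k\in\G$, let $m$ propagate, and let $\varphi$ be curved. Then, for all $n$ and $l$,
\[
|\varphi|+\rho_m|\varphi'|+\rho_m^2|\varphi''|\ge K^4t_m/C .
\]
\end{lemma}

We only examine the size of divisors at sites with $|\mathrm{Im}\,\xi_x|\le\sqrt R/K$. Such a site is {\em 1-singular} if $|D_x|\le K^3h^2$. The sites $(n-1,1)$ and $(n+1,1)$ are {\em twins} if $\dist(\sigma+nk,2\pi\Z)\le h$. By (G1), a site has at most one twin.

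\begin{lemma}\label{sep}
Let $k_0\in\G$, $x=(n,m)$ with $m\ge1$, and $|k-k_0|\le\max\{\rho_m,h^2\}$.
\begin{itemize}
\item[(i)] If $x$ is 1-singular, then $m$ propagates and $\dist(\xi_x,\pm\lambda_m(k)+2\pi\Z)\le Ct_m|D_x|/h^2$.
\item[(ii)] If $x$ is 1-singular, then any other 1-singular site $(n',m')$ with $|n'-n|\le K^2$ is its twin.
\item[(iii)] If $m$ propagates and $|\xi_x-\lambda_m(k)|\le K^2t_m$, then
\[
1-\frac{\mu_x}{m^2S^2}=-\frac{h^2}{t_m}\,(\xi_x-\lambda_m)\,\big(1+O(1/K)\big).
\]
In particular $x$ is 1-singular.
\end{itemize}
\end{lemma}

The proofs are in Appendices A and B. Both lemmas are uniform in the number of propagating harmonics, which is of order $1/k$. This uniformity is what gives the optimal power of $\E$.

\section{Convergent perturbation theory}

We solve (\ref{eq}) on wider and wider strips of sites. The scheme is of the type introduced by Craig and Wayne \cite{CW} and Bourgain \cite{Bou}, and used for chains in \cite{Kri}. The gluing of local inverses goes back to Fr\"ohlich and Spencer \cite{FS}.

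Since the energy is prescribed, the only parameter is $k$, and in the finite chain it takes just $N$ values. Measure estimates therefore cease to help at the finest scales. We stop the scheme before these are reached. The remaining tail resonances correspond to integer points near convex curves, which we count by Jarn\'\i k's argument \cite{Jar}.

\subsection{The reduced equation}\label{secred}

For $0\le s\le1$ and a site $y=(n_y,m_y)$, put
\[
\|\psi\|_{s,y}=\sum_{n,m}|\psi_{n,m}|\,(e^s/\gamma)^{|n-n_y|}.
\]
We write $\|\psi\|_s$ when $n_y=0$; this is a Banach algebra norm. For a matrix $A$ with columns $A_y$, put $\|A\|_s=\sup_y\|A_y\|_{s,y}$. This norm is submultiplicative and bounds the action of $A$ in each $\|\cdot\|_{s,y}$. Multiplication by $\psi$ has norm at most $\|\psi\|_s$. The unit vector at $y$ is $\mathbf 1_y$.

Let
\[
X_1=\{(1,1),(-1,1)\},\qquad X_m=\{(0,m)\}\ \ (m\ge2),\qquad X_*=X_1\cup\{n=0\}.
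\]
Write $u=2b\gamma\cos\theta\cos\tau+v$, where $v$ vanishes on $X_*$. With $\langle\cdot\rangle$ the mean value, we determine $b$ and $w$ from
\begin{equation}\label{bw}
\big\langle u^2+\tfrac56\alpha'u^3+\tfrac34\beta'u^4\big\rangle=\gamma^2,\qquad 2b\gamma w=g(u)_{1,1}+g(u)_{-1,1}.
\end{equation}
The first equation will fix the energy. For even $v$, the second is (\ref{eq}) on $X_1$.

We have $\langle u^2\rangle=b^2\gamma^2+\langle v^2\rangle$ and $|g(u)_{\pm1,1}|\le\gamma\|g(u)\|_0$. Also $\sup|u|\le\gamma\|u\|_0$ and $\sup|v|\le\gamma\|v\|_0$, because there are no terms with $n=0$. So for $\|v\|_0\le1/4$ the contraction principle gives holomorphic functions $b(v)$ and $w(v)$, with
\[
|b-1|\le C(\|v\|_0^2+k_c^2),\qquad |w|\le Ck_c^2 .
\]
Cauchy's estimates bound their derivatives for $\|v\|_0\le1/8$.

For $x\notin X_*$, let $F(v)_x$ be the left side of (\ref{eq}) divided by $Z_x$. It remains to solve $F(v)=0$. On all sites, and for any $\sigma$, define
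\[
(L(v)\psi)_x=Z_x^{-1}\big[(m^2S^2(1+w)-\mu_x)\psi_x-\mu_x(g'(u)\psi)_x\big].
\]
For $\|v\|_s\le1/8$, the map $F(v)-Dv$ and its first two derivatives are bounded by $Ch^2$ in $\|\cdot\|_s$. Moreover
\begin{equation}\label{LB}
\|L(v)-D\|_s\le Ch^2,\qquad F'(v)=L(v)+B(v),\qquad \|B(v)\psi\|_s\le Ch^2\|\psi\|_0 ,
\end{equation}
and $L$ is Lipschitz in $v$ with constant $C$. In the middle formula $\sigma=0$, the sites of $X_*$ are deleted, and the finite rank operator $B$ comes from differentiating $b$ and $w$. Note the weaker norm on the right of the last bound.

We shall use three further facts.
\begin{itemize}
\item Translating $n$ amounts to shifting $\sigma$ by a multiple of $k$. For even $v$, the reflection $(n,\sigma)\mapsto(-n,-\sigma)$ preserves $L$. The map $F$ commutes with $n\mapsto-n$.
\item On a set of sites with bounded $n$, the operators $L$ and $F'$ are a nonzero scalar plus a compact operator, since $\mu_x/Z_x\to0$ as $m\to\infty$. There, a right inverse is an inverse.
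\item The factors $Z_x$ are not holomorphic, but they only rescale rows. For bounded $n$ they can be replaced by $1+m^2$ without changing any solution or Newton map. The objects constructed below are therefore holomorphic in $(\sigma,k)$, and real for real arguments.
\end{itemize}

\subsection{Cascade of scales}

Put $\delta_\nu=h^{20\cdot10^\nu}$ and $s_\nu=\frac12+2^{-\nu}$. For small $h$ and all $\nu\ge1$,
\begin{equation}\label{num}
Ce^{-(s_\nu-s_{\nu+1})K^\nu}\le\delta_\nu^{1000},\qquad C^\nu h^{-4}K^{4\nu+4}\le\delta_{\nu-1}^{-1}.
\end{equation}
We shall construct corrected zeros $\lambda_m^{(\nu)}$, with $\lambda_m^{(0)}=\lambda_m$ and $\lambda_1^{(\nu)}=k$. Set $\zeta_1^{(\nu)}=0$, and $\zeta_m^{(\nu)}=\lambda_m^{(\nu)}$ for $m\ge2$. This is the value of $\sigma$ at which $X_m$ is resonant. For a site $x=(n,m)$ with propagating $m$, put
\[
d_\nu(x)=\dist\big(\xi_x,\pm\lambda_m^{(\nu)}+2\pi\Z\big).
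\]
For $\nu\ge2$, such a site is {\em $\nu$-singular} if $d_{\nu-1}(x)\le4\delta_{\nu-1}$.

\begin{proposition}\label{prop}
For each $\nu\ge1$ there is a family $\I_\nu$ of at most $\delta_{\nu-1}^{-3}$ disjoint intervals of length at most $\delta_{\nu-1}^2$. Each interval of $\I_{\nu+1}$ lies in one of $\I_\nu$. The unions $\G_\nu$ satisfy $\G_1=\G$ and $|\G_\nu\setminus\G_{\nu+1}|\le\delta_{\nu-1}$.

For $I\in\I_\nu$ and each propagating $m$, there is a strip $\Lambda_m=\{|n|\le T_m\}$ with $K^\nu\le T_m\le2K^\nu$. The following hold for $k$ in the complex $\delta_{\nu-1}^2$-neighbourhood $\tilde I$ of $I$, with holomorphic dependence on the parameters.

$(A_\nu)$ There is an even $v_\nu$, supported in $\Lambda_1\setminus X_*$, with $F(v_\nu)=0$ on that set and $\|v_\nu\|_{s_\nu}\le1/K$. For $\nu\ge2$, $\|v_\nu-v_{\nu-1}\|_{s_\nu}\le\delta_{\nu-1}^{900}$.

$(B_\nu)$ Let $\Delta_\nu$ be the closed disc with centre $\zeta_m^{(\nu-1)}$ and radius $K^2t_m$ if $\nu=1$, or $2\delta_{\nu-1}$ if $\nu\ge2$. For $\sigma\in\Delta_\nu$ there is a matrix $\Psi_\nu$, whose columns are indexed by $X_m$ and supported in $\Lambda_m$, such that
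\[
\Psi_\nu=1\text{ on }X_m,\qquad L(v_\nu)\Psi_\nu=0\text{ on }\Lambda_m\setminus X_m,\qquad\|\Psi_\nu\|_{s_\nu}\le2 .
\]
Let $\Phi_\nu$ consist of the rows $X_m$ of $(mS)^{-2}ZL(v_\nu)\Psi_\nu$. Then $f_\nu=\det\Phi_\nu$ has a zero of order $|X_m|$ at $\zeta_m^{(\nu)}$, and on $\Delta_\nu$
\begin{equation}\label{flow}
|f_\nu(\sigma)|\ge2^{-\nu}h^3\,|\sigma-\zeta_m^{(\nu)}|^{|X_m|}.
\end{equation}
Also $|\lambda_m^{(1)}-\lambda_m|\le Ct_m$, and $|\lambda_m^{(\nu)}-\lambda_m^{(\nu-1)}|\le\delta_{\nu-1}^{300}$ for $\nu\ge2$.

$(C_\nu)$ For any $\sigma$, two distinct $\nu$-singular sites with $|n-n'|\le K^{2\nu}$ are twins.
\end{proposition}

We first show how these statements yield inverses. A site has {\em depth} $0$ if $|D_x|\ge Kh^2$. Otherwise its depth is the least $j\ge1$ with $d_j(x)\ge\delta_j$, and it exceeds $\nu$ if there is no such $j\le\nu$. A site of depth at least $j\ge1$ is $j$-singular.

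If $y$ has depth $0$, its {\em column of level $0$} is $G_y=\mathbf 1_y/D_y$. By (\ref{LB}),
\begin{equation}\label{res}
\|L(v)G_y-\mathbf 1_y\|_{s,y}\le C/K .
\end{equation}

\begin{lemma}\label{col}
Assume $(A_j)$ and $(B_j)$. Let $y$ have depth at least $j\ge1$, with $d_j(y)\ge\delta_j^{20}$. Then there is a vector $G_y$, the column of level $j$, supported in $|n-n_y|\le2K^j+1$ and with $\|G_y\|_{s_j,y}\le\delta_j^{-41}$. It satisfies (\ref{res}) whenever $s\le s_{j+1}$ and $\|v-v_j\|_s\le\delta_j^{100}$.
\end{lemma}

\begin{proof}
After a translation, a possible reflection and a shift of $\sigma$ by $2\pi\Z$, we have $y\in X_m$ and $\sigma\in\Delta_j$. For $j=1$ this uses Lemma \ref{sep}(i). Put
\[
G_y=(mS)^{-2}Z_y\,\Psi_j\Phi_j^{-1}\mathbf 1_y .
\]
On $X_m$ we have $Z_x\le Cm^2|S|^2$. Hence $\Phi_j$, which has size at most two, and its adjugate have norm at most $C$. By (\ref{flow}), $\|G_y\|_{s_j,y}\le C2^jh^{-3}\delta_j^{-40}\le\delta_j^{-41}$.

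The vector $L(v_j)G_y-\mathbf 1_y$ vanishes on $\Lambda_m$, so it is supported at distance at least $K^j$ from $y$. By (\ref{num}), its $\|\cdot\|_{s,y}$ norm is at most $\delta_j^{959}$. Replacing $v_j$ by $v$ adds at most $C\delta_j^{59}$.
\end{proof}

\begin{lemma}\label{glue}
Let $s\ge1/2$, $\nu\ge1$, and let $\Lambda$ be a set of sites with bounded $n$. Suppose that each $y\in\Lambda$ has a column of level at most $\nu$ which is supported in $\Lambda$ and satisfies (\ref{res}). Then $L(v)$, restricted to $\Lambda$, has an inverse of norm at most $2\delta_\nu^{-41}$.

Suppose in addition that $\sigma=0$, that $\Lambda\cap X_*=\emptyset$, and that columns of level $j\ge1$ occur only for $|n_y|\ge K^{2j}-1$. Then the same holds for $F'(v)$, as an operator in the norm $\|\cdot\|_s$.
\end{lemma}

\begin{proof}
The matrix $G$ with columns $G_y$ satisfies $\|LG-1\|_s\le C/K$ on $\Lambda$. So $G(LG)^{-1}$ is a right inverse, and hence an inverse. For $F'$, the last bound in (\ref{LB}) gives
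\[
\|BG_y\|_s\le Ch^2e^{-s|n_y|}\,\|G_y\|_{0,y}\,\|\mathbf 1_y\|_s\le (C/K)\|\mathbf 1_y\|_s .
\]
At level $0$ we used $\|G_y\|_{0,y}\le1/(Kh^2)$, and at level $j$ we used $e^{-|n_y|/2}\delta_j^{-41}\le1$. Thus $F'G-1$ also has norm at most $C/K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
{\em Step 0: the double zero.} Suppose that $v_\nu$ is constructed, and that $L(v_\nu)$ is invertible on $\Lambda_1\setminus X_1$ for $\sigma$ near $0$. Multiply (\ref{eq}) by $in$. This gives $L(v_\nu)\partial_\theta u=0$ on all of $\Lambda_1$ at $\sigma=0$; the rows with $n=0$ vanish trivially. Since $\partial_\theta u\ne0$ on $X_1$, we get $f_\nu(0)=0$ for $m=1$. By reflection $f_\nu$ is even in $\sigma$, so the zero is at least double. This is the familiar cancellation due to translation invariance; compare \cite{BGK}.

{\em Step 1: the first scale.} Take $T_m=K$ and $k_0\in\G$. For $|k-k_0|\le\rho_1$ and $\sigma=0$, Lemma \ref{sep}(ii) gives $|D_x|>K^3h^2$ on $\Lambda_1\setminus X_1$. So $v\mapsto v-D^{-1}F(v)$, restricted to $\Lambda_1\setminus X_*$, is a contraction. Its fixed point $v_1$ is even, and $\|v_1\|_1\le CK^{-3}$.

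Now let $|k-k_0|\le\rho_m$ and $\sigma\in\Delta_1$. By (\ref{lam}), the wave numbers in the strip have imaginary part at most $C\sqrt R/K^6$. By Lemma \ref{sep}(ii) and (iii), $|D_x|>K^3h^2$ on $\Lambda_m\setminus X_m$. A Neumann series gives $\Psi_1$, with $\|\Psi_1\|_1\le1+CK^{-3}$, and
\[
\Phi_1=\operatorname{diag}_{x\in X_m}\Big(1-\frac{\mu_x}{m^2S^2}\Big)+O(h^2).
\]
By Lemma \ref{sep}(iii) and Rouch\'e's theorem, $f_1$ has exactly $|X_m|$ zeros in $\Delta_1$, all within $Ct_m$ of the centre. For $m=1$ both are at $0$, by Step 0. For $m\ge2$ the zero defines $\lambda_m^{(1)}(k)$. By uniqueness, it does not depend on $k_0$ and is real for real $k$.

On the boundary of $\Delta_1$, the quotient $|f_1|/|\sigma-\zeta_m^{(1)}|^{|X_m|}$ is at least $(h^2/t_m)^{|X_m|}/C\ge h^3$. The minimum modulus principle gives (\ref{flow}). Statement $(C_1)$ is Lemma \ref{sep}(ii). We obtain $\I_1$ by cutting $\G$ into short intervals.

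From now on, assume the statements up to $\nu$, and write $\delta=\delta_\nu$.

{\em Step 2: removal of wave numbers.} The bound $|\lambda_m^{(1)}-\lambda_m|\le Ct_m$ was proved on discs of radius $\rho_m$. Cauchy's estimates, applied to this difference and to the later increments, give on each $I\in\I_\nu$
\begin{equation}\label{der}
\rho_m^i\,\big|\partial_k^i(\lambda_m^{(\nu)}-\lambda_m)\big|\le Ct_m,\qquad\big|\partial_k^i\lambda_m^{(\nu)}\big|\le Ch^{-2i}\qquad(0\le i\le3).
\end{equation}
Form the resonance functions (\ref{phi}) with $\lambda^{(\nu)}$ in place of $\lambda$. The linear ones are unchanged. For the curved ones Lemma \ref{trans} remains true by (\ref{der}), since $t_{m'}\le t_m$, $\rho_{m'}\ge\rho_m$ and $K$ is large. So every nontrivial $\varphi$ satisfies
\[
|\varphi|+|\varphi'|+|\varphi''|\ge3h^3\quad\text{on }I .
\]
Both $\varphi'$ and $\varphi''$ vary by at most $Ch^{34}$ on $I$. Hence one of $|\varphi|,|\varphi'|,|\varphi''|$ is at least $h^3/2$ throughout $I$. It follows that $\{k\in I:|\varphi|<10\delta\}$ consists of at most two intervals, of total length at most $C(\delta/h^3)^{1/2}$.

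Remove these sets for all nontrivial $\varphi$ with $|n|\le K^{2\nu+2}$. At most $Ch^{-2}K^{4\nu+4}$ functions contribute on each $I$. Since $\delta^{1/2}=\delta_{\nu-1}^5$, the total length removed is at most $\delta_{\nu-1}$, by (\ref{num}). Cut the remainder into intervals of length at most $\delta^2$. Fewer than $\delta^{-3}$ are needed, and they form $\I_{\nu+1}$.

For $I\in\I_{\nu+1}$, the functions $\lambda_m^{(j)}$ with $j\le\nu$ vary on $\tilde I$ by at most $C\delta^2/\delta_{\nu-1}^2\ll\delta$. So $|\varphi|\ge9\delta$ on $\tilde I$. Two $(\nu+1)$-singular sites at distance at most $K^{2\nu+2}$ give a function with $|\varphi|\le8\delta$, which must be trivial. This proves $(C_{\nu+1})$.

{\em Step 3: choice of the strips.} Fix $I\in\I_{\nu+1}$ and a propagating $m$. Let $k\in\tilde I$ and $\sigma\in\Delta_{\nu+1}\subset\Delta_\nu$, and consider the sites with $|n|\le2K^{\nu+1}$. The sites of $X_m$ are $j$-singular for all $j\le\nu+1$. By $(C_{\nu+1})$, every other site has depth at most $\nu$, and so has a column whose level is its depth. If that depth is $j\ge1$, then by $(C_j)$ the site is farther than $K^{2j}$ from $X_m$. Its column therefore vanishes for $|n|\le1$.

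As $(\sigma,k)$ ranges over its domain, each $\xi_x$ moves by at most $C\delta$. This is negligible against $\delta_{j-1}$ for $1\le j\le\nu$, and $D_x$ changes by at most $Ch^{-2}\delta$. So a site that has depth $j$ for one value of $(\sigma,k)$ is $j$-singular for all values. By $(C_j)$, the set $\mathcal S_j$ of such sites is $K^{2j}$-separated, apart from twins.

Call an integer $T\in[K^{\nu+1},2K^{\nu+1}]$ bad if $T$ or $-T$ is within $2K^j+2$ of the first coordinate of a site of $\mathcal S_j$, for some $1\le j\le\nu$. The number of bad integers is at most
\[
\sum_{j=1}^\nu CK^j\big(K^{\nu+1-2j}+1\big)\le CK^\nu<K^{\nu+1}.
\]
Take for $T_m$ an integer that is not bad. The columns of the sites of $\Lambda_m\setminus X_m$ are then supported in $\Lambda_m\setminus X_m$, for all $(\sigma,k)$ in the domain. The same is true of $\Lambda_1\setminus X_*$. Thus Lemma \ref{glue} applies to these sets with $s=s_{\nu+1}$, for every $v$ with $\|v-v_\nu\|_s\le\delta^{900}$.

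{\em Step 4: the new approximation.} The residual $F(v_\nu)$ is supported in $|n|>K^\nu$, so $\|F(v_\nu)\|_s\le\delta^{1000}$ by (\ref{num}). On $\Lambda_1\setminus X_*$, the map
\begin{equation}\label{newton}
v\mapsto v-F'(v_\nu)^{-1}F(v)
\end{equation}
is therefore a contraction of the ball $\|v-v_\nu\|_s\le\delta^{900}$. It preserves evenness. Its fixed point is $v_{\nu+1}$.

Next put $\Psi_{\nu+1}=\Psi_\nu-L_\Lambda^{-1}\big(L(v_{\nu+1})\Psi_\nu\big)|_\Lambda$, where $L_\Lambda$ is the restriction of $L(v_{\nu+1})$ to $\Lambda=\Lambda_m\setminus X_m$. The residual on $\Lambda$ has norm at most $C\delta^{900}$. Hence $\|\Psi_{\nu+1}-\Psi_\nu\|_s\le\delta^{800}$ and $|f_{\nu+1}-f_\nu|\le\delta^{700}$. The bounds on $\|v_{\nu+1}\|_s$ and $\|\Psi_{\nu+1}\|_s$ follow by summing the increments since Step 1.

By (\ref{flow}), $|f_\nu|\ge\delta^{601}$ for $\delta^{300}\le|\sigma-\zeta_m^{(\nu)}|\le2\delta$. So $f_{\nu+1}$ has exactly $|X_m|$ zeros in $\Delta_{\nu+1}$, all within $\delta^{300}$ of the centre. For $m=1$ they are at $0$, by Step 0. For $m\ge2$ the zero defines $\lambda_m^{(\nu+1)}$. The minimum modulus principle, applied to $f_{\nu+1}/(\sigma-\zeta_m^{(\nu+1)})^{|X_m|}$, gives (\ref{flow}) with the loss of a factor $2$.
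\end{proof}

\subsection{Exponential localization in the finite chain}

\begin{theorem}\label{main}
There is an absolute constant $h_*>0$ with the following property. Let $\alpha,\beta\in\mathbb R$, $\E>0$, $0<\gamma<1$ and $N$ be such that the number $h$ in (\ref{kc}) is at most $h_*$. Then for every $q\in\{1,\dots,N\}$, with at most
\[
N\,h\,|\ln h|^{40}
\]
exceptions, the chain has a periodic solution of energy exactly $E=(N+1)\E$ which is $\gamma$-localized at $q$. Its frequency satisfies $|\Omega/\omega_q-1|\le Ck_c^2$, and $|E_q(t)/E-1|\le C|\ln h|^{-2}$ for all $t$.
\end{theorem}

\begin{proof}
{\em Step 1: counting the seeds.} Let $\nu\ge1$ be the least integer with $\delta_\nu^{-3}>N^{1/2}$. Since $N\ge h^{-7}$ is large, $\delta_\nu^{20}\le(N+1)^{-3}$. The set $\G_\nu$ is a union of at most $J=K^8/h+N^{1/2}$ intervals on which the $\lambda_m^{(\nu)}$ are smooth. These are the components of $\G$ if $\nu=1$, and the members of $\I_\nu$ otherwise. Put
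\[
\Gamma_m(q)=\frac{N+1}{\pi}\,\lambda_m^{(\nu)}\Big(\frac{\pi q}{N+1}\Big).
\]
Call $q$ {\em good} if $k_q\in\G_\nu$ and
\begin{equation}\label{good}
\dist(\Gamma_m(q),\Z)\ge(N+1)^{-2}\quad\text{for all propagating }m\ge2 .
\end{equation}
By (\ref{meas}) and Proposition \ref{prop}, at most $NK^{18}h+J+1$ seeds have $k_q\notin\G_\nu$.

For $m\ge2$, (\ref{lam}) gives $\rho_m^2\lambda_m''\ge\frac38K^8t_m$. By (\ref{der}), the second derivative of $\lambda_m^{(\nu)}$ thus lies between $\lambda_m''/2$ and $2\lambda_m''$. Using $S\ge R/\pi$, $c_m^2\ge R$ and $m\le1/h$, we get
\[
h/N\le\Gamma_m''\le h^{-7/2}/N .
\]
Suppose that (\ref{good}) fails, with the same $m$, at integers $q_1<q_2<q_3$ belonging to one of the $J$ intervals, and that $q_3-q_1\le\ell:=(Nh^{7/2})^{1/3}$. The number
\[
(q_3-q_2)\Gamma_m(q_1)-(q_3-q_1)\Gamma_m(q_2)+(q_2-q_1)\Gamma_m(q_3)
\]
is then within $2(q_3-q_1)N^{-2}$ of an integer. It also equals $\frac12\Gamma_m''(q')(q_2-q_1)(q_3-q_2)(q_3-q_1)$ for some $q'$, and so lies between $h(q_3-q_1)/(2N)$ and $1/8$. This is impossible, since $hN>4$.

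So each window of length $\ell$ in one of the intervals contains at most two failures. The harmonic $m$ propagates only for $k<\pi/m$. As $N\ge h^{-7}$, the total number of failures is at most
\[
\sum_{2\le m\le1/h}2\Big(\frac{N+1}{m\ell}+J\Big)\le C|\ln h|\,N^{2/3}h^{-7/6}+\frac{2J}h\le Nh .
\]
Altogether at most $NK^{19}h\le Nh|\ln h|^{40}$ seeds are not good.

{\em Step 2: the exact solution.} Let $q$ be good, $k=k_q$ and $\sigma=0$. Let $M$ be the order of $k$ in $\mathbb R/2\pi\Z$; it divides $2N+2$. The sites of $X_1+(M\Z,0)$ are $j$-singular for every $j\le\nu$, and they come in pairs of twins. Applying $(C_\nu)$ to $(1,1)$ and $(1+M,1)$ gives $M>K^{2\nu}$.

Every wave number $nk$ lies in $\pi\Z/(N+1)$. Hence every other site with propagating $m$ has $d_\nu\ge(N+1)^{-3}\ge\delta_\nu^{20}$. This follows from (\ref{good}) if $m\ge2$, and from $\lambda_1^{(\nu)}=k$ if $m=1$. So each site outside $X_*+(M\Z,0)$ has a column, whose level $j$ is the minimum of its depth and $\nu$. If $j\ge1$, then by $(C_j)$ the site is farther than $K^{2j}$ from $X_1+(M\Z,0)$. All these columns therefore vanish on $X_*+(M\Z,0)$.

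Now restrict all functions to the points $\theta_j=(j+\frac12)k$, $j\in\Z$. There $e^{i(n+M)\theta}=\pm e^{in\theta}$, with a sign independent of $j$. We use the basis with $-M/2<n\le M/2$, and the same norms $\|\cdot\|_s$. Restriction preserves products and does not increase these norms. It commutes with the diagonal factors, which are $M$-periodic in $n$. Section \ref{secred} applies without change to the restricted functions, with the reflection $j\mapsto-1-j$.

Since $v_\nu$ is supported in $|n|\le2K^\nu$ and $M>K^{2\nu}$, restriction does not change $b(v_\nu)$ or $w(v_\nu)$. With $s=s_{\nu+1}$ we thus still have
\[
\|F(v_\nu)\|_s\le\delta_\nu^{1000},\qquad\|L(v_\nu)G_y-\mathbf 1_y\|_s\le(C/K)\|\mathbf 1_y\|_s
\]
for the restricted columns. The proof of Lemma \ref{glue} shows that $F'(v_\nu)$ has an inverse of norm at most $2\delta_\nu^{-41}$, now on all sites of the chain outside $X_*$. The contraction (\ref{newton}) yields an exact real and even solution of $F(v)=0$, with $\|v\|_0\le2/K$.

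{\em Step 3: back to the particles.} Define $r_j$ by (\ref{ansatz}). By (\ref{eq}) the coefficients $m^2u_x$ are summable, so $r_j$ is a classical solution of the strain equation. It has period $2N+2$ in $j$, zero mean over a period, and $r_{-1-j}=r_j$. Hence $\sum_{j=0}^Nr_j=0$. The displacements $x_j=\sum_{0\le i<j}r_i$ then satisfy $x_0=x_{N+1}=0$ and $\ddot x_j=V'(r_j)-V'(r_{j-1})$.

The time averages of $\sum\dot x_j^2$ and $\sum r_jV'(r_j)$ are equal, by summation and integration by parts. With (\ref{bw}) this gives
\[
\frac{H}{N+1}=\big\langle\tfrac12rV'(r)+V(r)\big\rangle=\big\langle r^2+\tfrac56\alpha r^3+\tfrac34\beta r^4\big\rangle=\E .
\]

Finally, let $U_{p,m}$ and $W_{p,m}$ be the coefficients of $\cos m\Omega t$ in $U_p$ and $W_p$, and let $Y_{p,m}$ be that of $\sin m\Omega t$ in $Y_p$. For $m\ge1$, (\ref{modes}) gives $Y_{p,m}^2=U_{p,m}(U_{p,m}+W_{p,m})$. So $|Y_{p,m}|\le|U_{p,m}|+|W_{p,m}|$. The mode $p$ corresponds to the sites with $|n|=n(p)$. Therefore
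\[
\sum_{p\ne q}\gamma^{1-n(p)}\sqrt{E_p(t)}\le C\sqrt E\,\big(\|v\|_0+\|g(u)\|_0\big)\le C\sqrt E/K .
\]
In the same way $(U_q,Y_q)=2\sqrt\E\,\big[(\cos\Omega t,-\sin\Omega t)+O(1/K)\big]$, so $E_q(t)=E(1+O(1/K))$. The bound on $\Omega$ follows from $|w|\le Ck_c^2$.
\end{proof}

\subsection{Delocalization of long waves}\label{secconv}

The next result applies to all solutions, periodic or not. Its mechanism is the near resonance of the first overtones, discussed in \cite{FP}.

\begin{theorem}\label{conv}
There are absolute constants $\gamma_*,c_*>0$ with the following property. Let $\gamma\le\gamma_*$, $k_c\le1$ and $q\le N/4$. If a solution of energy $E$ is $\gamma$-localized at $q$, then $k_q\ge c_*k_c$.
\end{theorem}

\begin{proof}
Put $a=\sqrt\E$, $k=k_q$, $A=|\alpha|a/\gamma$ and $B=|\beta|a^2/\gamma^2$, so that $k_c^2=A+B$. For $n=1,2,3$ let $z_n=U_{nq}-iY_{nq}$. By (\ref{modes}) and (\ref{loc}),
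\[
\dot z_n=i\omega_{nq}(z_n+W_{nq}),\qquad a\le|z_1|\le3a,\qquad|z_n|\le3a\gamma^{n-1},\qquad\sum_{p\ne q}|U_p|\le2a\gamma .
\]
Expanding the nonlinear force around the seed term gives
\[
W_q=O(a\gamma^2k_c^2),\quad W_{2q}=\tfrac\alpha2U_q^2+O(a\gamma^2k_c^2),\quad W_{3q}=\tfrac\beta4U_q^3+O\big(a\gamma^2(A+\gamma B)\big).
\]

Let $[\,\cdot\,]$ be the limit of time averages over $[0,T]$, along a sequence $T\to\infty$ on which the finitely many averages below converge. Derivatives of bounded functions have average zero. Differentiating $z_1^j\bar z_1^{\,l}$, with $j\ne l$ and $j+l\le6$, shows that $[z_1^j\bar z_1^{\,l}]=O(a^{j+l}\gamma^2k_c^2)$. Since $U_q=(z_1+\bar z_1)/2$, for small $\gamma$ we obtain
\[
\big|[U_q^n\bar z_1^{\,n}]\big|\ge a^{2n}/C\qquad(n=2,3).
\]
Next differentiate $z_n\bar z_1^{\,n}$, and use $|\omega_{nq}-n\omega_q|\le Ck^3$ and $\omega_{nq}\ge k/C$. This gives
\[
\big|[W_{nq}\bar z_1^{\,n}]\big|\le C(k^2+\gamma^2k_c^2)\,a^{n+1}\gamma^{n-1}.
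\]
For $n=2$ these estimates yield $A\le C(k^2+\gamma k_c^2)$. For $n=3$ they yield $B\le C(k^2+\gamma k_c^2+A)$. Hence $k_c^2\le C(k^2+\gamma k_c^2)$, and the last term is absorbed if $\gamma_*$ is small.
\end{proof}

\subsection{Application: the thermodynamic limit and the band edges}

Fix $\alpha$, $\beta$, $\gamma\le\gamma_*$ and $\E$, with $0<k_c\le h_*$. Let $\mathcal F_N$ be the fraction of seeds that have no $\gamma$-localized periodic orbit of energy density $\E$. The two theorems give
\begin{equation}\label{sharp}
k_c/C\le\mathcal F_N\le k_c\,|\ln k_c|^{40}\qquad\text{for every }N\ge k_c^{-7}.
\end{equation}
Up to logarithms, $\mathcal F_N$ is thus of order $\E^{1/4}$ whenever $\alpha\ne0$. This includes the truncated Toda potential $\beta=\frac23\alpha^2$ treated in \cite{PF}. In the $\beta$ model the order is $\E^{1/2}$.

Now let $\kappa$ be small and $N\ge\kappa^{-8}$. Consider the seeds with $q/(N+1)$ in $[\kappa,2\kappa]$ or in $[1-2\kappa,1-\kappa]$. If $k_c\le\kappa|\ln\kappa|^{-41}$, Theorem \ref{main} applies to all but a fraction $C/|\ln\kappa|$ of them. For the $\alpha$ and $\beta$ models this condition reads, respectively,
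\[
\E\le\frac{\gamma^2\kappa^4}{\alpha^2|\ln\kappa|^{164}},\qquad\qquad\E\le\frac{\gamma^2\kappa^2}{|\beta|\,|\ln\kappa|^{82}} .
\]
For fixed $\gamma$ these are, up to logarithms, the four band edge thresholds proposed in \cite{PF}. For fixed $\E$ they allow a ratio $\gamma^2$ between successive energy bounds equal, up to logarithms, to $\alpha^2\E/\kappa^4$ or $|\beta|\E/\kappa^2$. These are the decay rates predicted in \cite{FIK,KFIM,FP}. At the lower edge, Theorem \ref{conv} shows that the powers of $\kappa$ cannot be improved.

\section{Conclusions}

The estimates of \cite{PF} concern leading perturbative terms, below a threshold that tends to zero with $N$ for a typical seed. We have obtained exponential localization of exact periodic orbits for most seeds, on every surface of small energy density of every long chain. The fraction of exceptions is determined up to logarithms by (\ref{sharp}).

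The proof also explains why tail resonances are compatible with localization. For a good seed, a site of depth $j$ occurs only after about $K^{2j}$ steps of the cascade. The peak it produces is then far too small to break the exponential envelope.

The set of good seeds depends on $\E$ and $N$, and Theorem \ref{main} does not decide whether a given seed belongs to it. We do not claim that the orbits are stable, or that they are joined to the linear modes by unbroken branches. The constants are far from the range of numerical experiments, and we have not tried to optimize the power of the logarithm or the term $N^{-1/7}$.

\section{Appendix}

\subsection{Appendix A: proof of Lemma \ref{trans}}

A curved function has $m\ge2$. By (\ref{lam}),
\[
\rho_m^2\lambda_m''\ge\tfrac38K^8t_m/c_m^2,\qquad 0\le\lambda_{m'}''\le(c_m/c_{m'})\,\lambda_m'' .
\]
This proves the lemma for the plus sign. It also proves it for the minus sign when $1-c_m/c_{m'}\ge c_m^2/K^4$.

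There remains the minus sign with $m'<m$ and $1-c_m/c_{m'}<c_m^2/K^4$. In particular $c_{m'}\le2c_m$. For real $z\in[m',m]$, put $\eta(z)=k\lambda_z'-\lambda_z$. Then
\[
k\varphi'-\varphi=\eta(m)-\eta(m')+2\pi l,\qquad\frac{d\eta}{dz}=\frac{2z^2S^3-(2S-k\cos(k/2))}{c_z^3}.
\]
We have $0\le2S-k\cos(k/2)\le2S(1-\cos(k/2))\le2S^3$. Since $\frac{d}{dz}c_z^{-1}=zS^2/c_z^3$, it follows that
\[
\frac{m^2S^3}{Cc_m^3}\le\int_{m-1}^m\frac{2(z^2-1)S^3}{c_z^3}\,dz\le\eta(m)-\eta(m')\le2mS\Big(\frac1{c_m}-\frac1{c_{m'}}\Big)\le\frac2{K^4}.
\]
Thus $|k\varphi'-\varphi|\ge m^2S^3/(Cc_m^3)$ for every $l$. Using $\rho_m\le k\le\pi S$ and $S\ge h$, we conclude that
\[
|\varphi|+\rho_m|\varphi'|\ge\frac{\rho_m}k\,|k\varphi'-\varphi|\ge\frac{K^4h\,mS^2}{Cc_m^3}\ge\frac{K^4t_m}C.\qquad\square
\]

\subsection{Appendix B: proof of Lemma \ref{sep}}

A 1-singular site has $m\ge1$ and $\mu_x=m^2S^2(1+O(K^3h^2))$. Also $|\mu_x|\le\cosh^2(\frac12\mathrm{Im}\,\xi_x)\le1+R/K^2$. Hence $m^2|S|^2\le1+R/K$, and $m\le1/h$ because $|S|\ge R/4$. In all three parts we therefore have $h^2\le\rho_m$ and $|k-k_0|\le\rho_m$.

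(i) We prove this under the weaker assumption $|k-k_0|\le R/(Km)$. Then $m^2\sin^2(k_0/2)\le1+CR/K$, so $m$ propagates, by (G2) if $m\ge2$. Write
\begin{equation}\label{fact}
\mu_x-m^2S^2=\sin\frac{\xi_x-\lambda_m}2\,\sin\frac{\xi_x+\lambda_m}2 .
\end{equation}
The two arguments differ by $\lambda_m$ and have bounded imaginary parts. So one factor has modulus at least $|\sin\lambda_m|/C=2|mSc_m|/C$. The product has modulus at most $C|D_x|m^2|S|^2$. The other factor is thus at most $C|D_x|t_m/h^2$, which proves (i).

(iii) This follows from (\ref{fact}), since $K^2t_m/|\sin\lambda_m|\le CK^2h^2/|c_m|^2\le CK^{-18}$.

(ii) Let $x'=(n',m')$ be the other site. We have $|\sin(\xi_x/2)-\sin(\xi_{x'}/2)|\le CK^2|S|$. Both sites are 1-singular and $m,m'\le1/h$, so $|m-m'|\le CK^2<K^3$. With $\bar m=\max\{m,m'\}\le K^3m$, we get
\[
|k-k_0|\le K^7h/\bar m=K^{-2}R_*,\qquad R_*=R/(K\bar m).
\]
So (i), in the form just proved, applies to both sites. Subtracting the two conclusions gives a resonance function $\varphi$, with harmonics $m,m'$ and with $\pm(n-n')$ in place of $n$, such that
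\begin{equation}\label{small}
|\varphi(k)|\le CK^3t_{\bar m}.
\end{equation}
If $\varphi$ is trivial, the sites coincide or are twins. If $\varphi$ is linear and nontrivial, (G1) gives $|\varphi(k)|\ge R/2$, which contradicts (\ref{small}).

Suppose that $\varphi$ is curved. On the disc $|z-k_0|\le R_*$ it is holomorphic, and $|\varphi|<1$ by (\ref{small}) and the bound on the variation of the $\lambda$'s. It has no zero there. For $n\ne n'$ this is (G3). For $n=n'$, a zero would force $m=m'$ and $\sin\lambda_m=0$, whereas $Sc_m\ne0$ on the disc. Hence $-\ln|\varphi|$ is positive and harmonic on this disc.

By Lemma \ref{trans} and Cauchy's estimates, there is a point $z$ with $|z-k_0|\le\rho_{\bar m}$ and $|\varphi(z)|\ge K^4t_{\bar m}/C\ge h^3$. Both $z$ and $k$ lie within $K^{-2}R_*$ of the centre. Harnack's inequality gives
\[
\big|\ln|\varphi(k)|-\ln|\varphi(z)|\big|\le CK^{-2}|\ln h|\le1 .
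\]
So $|\varphi(k)|\ge K^4t_{\bar m}/C$, which again contradicts (\ref{small}).\hfill$\square$

\end{document}
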